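\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb H}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathcal P}
\newcommand\J{\mathcal J}
\newcommand\G{\mathcal G}
\newcommand\la{\lambda}
\newcommand\tth{\theta}
\newcommand\pd{\partial}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\re{\operatorname{Re}}
\newcommand\Gam{\operatorname{Gamma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Matrices with a continuous Jack parameter]
{Sums and products of $4\times4$ matrices\\ with a continuous Jack parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

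\begin{abstract}
The spectrum of the sum or product of two independent invariant random
matrices has a formal analogue for every Dyson index $\beta>0$. It is a
long-standing conjecture that this analogue is a probability distribution.
We prove the conjecture for $4\times4$ matrices and all real $\beta\ge2$.
Equivalently, Jack polynomials in four variables, and the Heckman--Opdam and
Bessel functions of type $A_3$, have positive product formulas for every Jack
parameter $\tth=\beta/2\ge1$. The same argument covers type $A_2$ for
$\tth\ge\frac12$.

Apart from $\beta=1,2,4$, there is no Euclidean Jordan algebra of rank four
behind these formulas. We construct a substitute for the principal minors of a
Gaussian matrix. It is invariant under permutations of the indices and under
rotations of any two of them.

\medskip
\noindent{\it Keywords\/}: Jack polynomials; beta ensembles; product formulas;
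Heckman--Opdam functions; Horn's problem; spin factors

\medskip
\noindent{\it Mathematics Subject Classification\/}: 60B20; 33C52; 33C67; 05E05
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

\subsection{Motivation}\label{1-1}
A guiding idea of Olshanski's paper \cite{Ol} is that the Jack parameter $\tth$
should be read as one half of Dyson's $\beta$, and that structures known for
the classical values of $\beta$ should persist for all values. That paper
carries this out for Markov dynamics. The link with random matrices is explicit
for the degenerate z-measures, which are normalized Laguerre $\beta$-ensembles
\cite[\S1.3]{Ol}.

For $\beta=1,2,4$, the particles of such an ensemble are the eigenvalues of a
matrix, and matrices can be added and multiplied. We ask whether these two
operations persist as well.

Let $\PP_\la$ be the Jack polynomial in $N$ variables with parameter $\tth$,
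normalized by $\PP_\la(1,\dots,1)=1$. Here and below $\la$ has at most $N$
parts. Let $A$ and $B$ be independent invariant positive matrices with fixed
spectra $a$ and $b$. For $\beta=1,2,4$, the spectrum $c$ of $AB$ satisfies
\begin{equation}\label{prod}
\PP_\la(a)\PP_\la(b)=\int\PP_\la(c)\,\nu_{a,b}(dc)\qquad\text{for all }\la,
\end{equation}
where $\nu_{a,b}$ is the law of $c$. For general $\tth>0$, formula \eqref{prod}
still defines $\nu_{a,b}$ as a linear functional on symmetric polynomials. A
similar formula with Bessel functions defines the sum. These are the
$\beta$-multiplication and $\beta$-addition of Gorin and Marcus \cite{GM}. The
problem is to show that the functionals are probability measures.

\subsection{Statement of the main results}\label{1-2}
In both theorems we assume that
\begin{equation}\label{range}
N=4,\ \tth\ge1,\qquad\text{or}\qquad N=3,\ \tth\ge\tfrac12.
\end{equation}

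\begin{theorem}\label{main}
{\rm(i)} For any $a,b\in(0,\infty)^N$ there is a probability measure $\nu_{a,b}$
satisfying \eqref{prod}. It is supported by spectra of products of positive
quaternion Hermitian matrices with spectra $a$ and $b$.

{\rm(ii)} For any $a,b$ in the torus $\{|z_1|=\dots=|z_N|=1\}$ there is a
probability measure $\nu_{a,b}$ on the torus satisfying \eqref{prod}.
\end{theorem}

Let $\varphi_s(a)$, with $s\in\C^N$ and $a\in\R^N$, be the Heckman--Opdam
hypergeometric function of type $GL_N$ with multiplicity $\tth$. Let
$\mathcal B_s(a)$ be the corresponding multivariate Bessel function. Both equal
$1$ at $a=0$.

\begin{theorem}\label{add}
For any $a,b\in\R^N$ there are compactly supported probability measures
$\nu^\times_{a,b}$ and $\nu^+_{a,b}$ on $\R^N$ such that, for all $s\in\C^N$,
$$
\varphi_s(a)\varphi_s(b)=\int\varphi_s(c)\,\nu^\times_{a,b}(dc),\qquad
\mathcal B_s(a)\mathcal B_s(b)=\int\mathcal B_s(c)\,\nu^+_{a,b}(dc).
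$$
\end{theorem}

Thus $\beta$-sums and $\beta$-products of $4\times4$ matrices are genuine random
variables for every real $\beta\ge2$.

These results fall short of the full conjecture, which concerns all $N$ and all
$\tth>0$. We prove nothing for $N\ge5$ or for $\tth$ below the thresholds in
\eqref{range}.

\subsection{Earlier work}\label{1-3}
The positivity problem is discussed in \cite{GM} for random matrices and in
\cite{R1} for Dunkl theory. It is a continuous counterpart of Stanley's
conjecture on the structure constants of Jack polynomials \cite{St}; see
\cite{Mi} for recent work on that conjecture, which we do not address.

The classical positive cases come from simple Euclidean Jordan algebras
\cite{FK}: $\beta=1,2,4$ for all $N$, and $\beta=8$ for $N=3$. For $N=2$,
Gegenbauer's product formula covers all $\beta$. Rank-one perturbations can be
handled for every $N$ through the Pieri rule. In type $BC$, R\"osler \cite{R2}
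obtained continuous families of product formulas by varying the size of
rectangular matrices. There the multiplicity of the roots $e_i\pm e_j$ remains
classical.

For $N=3$, a one-parameter deformation of Haar measure appears in the work of
Dunkl \cite{Du} and of Dunkl and \.Zyczkowski \cite{DZ}. Bakry and Zribi
\cite{BZ} studied hypergroup properties of the compact $A_2$ model. Our case
$N=3$ is close to these works, and we include it because it needs little extra
argument. The main case is $N=4$. For it we know of no published proof of
positivity at any $\beta$ other than $1,2,4$.

\subsection{Principal minors without a matrix}\label{1-4}
Edelman \cite{Ed} proposed to compute with ``ghost'' matrices, whose entries
have $\beta$ real components. Such entries cannot be multiplied. We show that
the principal minors of a $4\times4$ ghost matrix nevertheless have a
consistent joint law.

For integer $\beta\ge4$ we describe this law in two ways. One description shows
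that it is symmetric in the four indices. The other shows that it is invariant
under rotations of one pair of indices, which take place in $\R^{\beta+1}$.
Together they give an integration by parts formula for every pair of indices.
This leads to the differential equation that characterizes Jack polynomials.

The resulting identities are rational in $\tth$. To reach non-integer $\beta$,
we observe that for a fixed $a$ only three coordinates of the rotation axis
matter. This allows us to realize the pair of spectra $(b,c)$ by an actual
quaternion matrix with a non-Gaussian law.

Proving a product formula by lifting to a larger model is an established
method; see \cite{CGL}, \cite{BZ}. The reduction of Gaussian vectors to their
lengths follows Dumitriu and Edelman \cite{DE}. The continuation in a dimension
parameter is in the spirit of \cite{R2}.

\subsection{Organization of the paper}\label{1-5}
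Section \ref{2} contains identities for quaternion matrices. In Section \ref{3}
we build the Gaussian model for integer $\beta$ and establish its two
invariance properties. Section \ref{4} contains the computation with the
Laplace--Beltrami operator. In Section \ref{5} we pass to real $\beta$ and prove
the theorems. Until Subsection \ref{5-3} we take $N=4$.

\section{Cycle coordinates of a quaternion matrix}\label{2}

We use the Moore determinant of a quaternion Hermitian matrix, which is the
product of its real eigenvalues; see \cite{As}. Its square is the determinant of
the associated complex matrix of twice the size. It satisfies
$\det(CMC^*)=\det(CC^*)\det M$ and the Schur complement formula.

\subsection{The coordinates}\label{2-1}
To a $4\times4$ quaternion Hermitian matrix $H$ we attach the numbers
\begin{gather*}
d_i=H_{ii},\qquad r_{ij}=|H_{ij}|^2,\qquad t_{ijk}=\re(H_{ij}H_{jk}H_{ki}),\\
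q_{ij|kl}=\re(H_{ik}H_{kj}H_{jl}H_{li}),
\end{gather*}
where the indices are distinct. They are indexed by the points, pairs, triples
and pairings of $\{1,2,3,4\}$, and form a vector $\xi(H)\in\R^{17}$. This vector
does not change when $H$ is conjugated by a diagonal unitary matrix.

For an \emph{arbitrary} $\xi\in\R^{17}$, put $y_i=x_i+d_i$ and define
\begin{equation}\label{F}
F(x)=y_1y_2y_3y_4-\sum r_{ij}y_ky_l+2\sum t_{ijk}y_l
+\sum(r_{ij}r_{kl}-2q_{ij|kl}).
\end{equation}
The sums run over pairs, triples and pairings, and $\{i,j,k,l\}=\{1,2,3,4\}$.

\subsection{Singling out two indices}\label{2-2}
For a Euclidean space $V$, the spin factor $\J(V)$ consists of the triples
$Y=(Y_1,Y_2,Y_\circ)\in\R\times\R\times V$. We think of $Y$ as a Hermitian
$2\times2$ matrix with off-diagonal entry $Y_\circ$; for $V=\Q$ it is one. Put
\begin{gather*}
\tr Y=Y_1+Y_2,\qquad \det Y=Y_1Y_2-|Y_\circ|^2,\\
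[Y,Z]=Y_1Z_2+Y_2Z_1-2\langle Y_\circ,Z_\circ\rangle,\qquad
\vec Y=\bigl(\tfrac12(Y_1-Y_2),Y_\circ\bigr).
\end{gather*}
The orthogonal group of $\R\oplus V$ acts on $\J(V)$ by rotating $\vec Y$ and
fixing the trace. This action preserves $\det$ and its polarization
$[\,\cdot\,,\cdot\,]$. We write $n_0=(1,0)\in\R\oplus V$.

Let $S$ and $Q$ be the upper left and upper right $2\times2$ blocks of $H$, and
set
$$
J_3=Q\begin{pmatrix}1&0\\0&0\end{pmatrix}Q^*,\quad
J_4=Q\begin{pmatrix}0&0\\0&1\end{pmatrix}Q^*,\quad
K=Q\begin{pmatrix}0&H_{34}\\H_{43}&0\end{pmatrix}Q^*.
$$
The map $Y\mapsto QYQ^*$ multiplies $\det$ by $\kappa:=\det(QQ^*)=[J_3,J_4]$.
Hence
\begin{equation}\label{rel}
\det J_k=0,\qquad [J_k,K]=0,\qquad \det K=-r_{34}\kappa\qquad(k=3,4).
\end{equation}
The diagonal entries of $S$, $J_k$ and $K$ are $(d_1,d_2)$, $(r_{1k},r_{2k})$
and $(2t_{134},2t_{234})$. By the definitions and \eqref{rel}, the off-diagonal
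entries have the following inner products:
\begin{equation}\label{table}
\begin{gathered}
|S_\circ|^2=r_{12},\qquad \langle S_\circ,J_{k\circ}\rangle=t_{12k},\qquad
\langle S_\circ,K_\circ\rangle=q_{13|24}+q_{14|23},\\
|J_{k\circ}|^2=r_{1k}r_{2k},\qquad
\langle J_{3\circ},J_{4\circ}\rangle=q_{12|34},\\
\langle J_{k\circ},K_\circ\rangle=r_{1k}t_{234}+r_{2k}t_{134},\\
|K_\circ|^2=4t_{134}t_{234}+r_{34}(r_{13}r_{24}+r_{14}r_{23}-2q_{12|34}).
\end{gathered}
\end{equation}

More generally, we call $(S,J_3,J_4,K)\in\J(V)^4$ a \emph{spin tuple} for
$\xi\in\R^{17}$ if its diagonal entries and inner products are given by these
formulas. For a spin tuple, put $\kappa=[J_3,J_4]$ and
$$
\delta=y_3y_4-r_{34},\qquad \Psi=K-y_4J_3-y_3J_4,\qquad \Phi=\delta S+\Psi.
$$
These depend only on $x_3,x_4$, and are affine in each. With $X=(x_1,x_2,0)$,
expanding and comparing with \eqref{F} gives
\begin{equation}\label{schur}
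F(x)=\delta\det(X+S)+[X+S,\Psi]+\kappa.
\end{equation}
Equivalently,
\begin{equation}\label{axis}
F(x)=F^0(x)-(x_1-x_2)\langle n_0,\vec\Phi\rangle,
\end{equation}
where
$$
F^0(x)=x_1x_2\delta+\tfrac12(x_1+x_2)\tr\Phi+\delta\det S+[S,\Psi]+\kappa.
$$
The polynomial $F^0$ is symmetric in $x_1,x_2$, and is unchanged when the tuple
is rotated with $d_3,d_4,r_{34}$ held fixed.

Suppose $\xi=\xi(H)$ and $x$ is real. The Schur complement of the lower right
block of $\diag x+H$ is $X+\Phi/\delta$, and $\det\Psi=\kappa\delta$. So
\eqref{schur} shows that $F(x)=\det(\diag x+H)$. Inverting the Schur complement,
we also find
\begin{equation}\label{inv}
(\diag x+H)^{-1}_{11}=\pd_1F(x)/F(x),\qquad
(\diag x+H)^{-1}_{12}=-\Phi_\circ(x)/F(x).
\end{equation}

\subsection{An exchange identity}\label{2-3}
Define
$$
G_{12}(x,x')=\langle\Phi_\circ(x),\Phi_\circ(x')\rangle.
$$
By \eqref{table}, this is a polynomial in $x$, $x'$ and $\xi$. It is invariant
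under the relabelings $(12)$ and $(34)$, so we may define $G_{ij}$ for all pairs
by relabeling.

\begin{lemma}\label{exch}
Suppose $\xi$ lies on a segment parallel to the $t_{234}$-axis whose endpoints
come from quaternion matrices. Put $\Delta_i=x'_i-x_i$. Let $x^{(i)},x'^{(i)}$
be obtained from $x,x'$ by exchanging their $i$th coordinates. Then
\begin{equation}\label{master}
2\sum_{i<j}\Delta_i\Delta_jG_{ij}(x,x')
=\sum_i\bigl(F(x^{(i)})F(x'^{(i)})-F(x)F(x')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
First let $\xi=\xi(H)$, and take generic real $x,x'$. Let $R$ and $R'$ be the
inverses of $\diag x+H$ and $\diag x'+H$, and let $\Delta=\diag(\Delta_i)$. The
resolvent identity gives
$$
\re\tr(R\Delta R'\Delta)=\re\tr\bigl((R-R')\Delta\bigr).
$$
Multiply by $FF'$, where $F=F(x)$ and $F'=F(x')$, and use \eqref{inv}:
$$
\sum_i\Delta_i^2\,\pd_iF\,\pd_iF'+2\sum_{i<j}\Delta_i\Delta_jG_{ij}
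=\sum_i\Delta_i(\pd_iF\cdot F'-F\cdot\pd_iF').
$$
This is \eqref{master}, because $F(x^{(i)})=F+\Delta_i\pd_iF$ and
$F(x'^{(i)})=F'-\Delta_i\pd_iF'$.

It remains to see that both sides of \eqref{master} are affine in $t_{234}$.
For the left side, every entry of \eqref{table} is affine in each $t_{ijk}$, and
the coefficients of $S,J_3,J_4,K$ in $\Phi$ involve no $t_{ijk}$. On the right
side, $t_{234}$ enters $F$ only through the term $2y_1t_{234}$. So the
coefficient of $t_{234}^2$ in each summand is $4y_1y_1'-4y_1y_1'=0$.
\end{proof}

\section{The Gaussian model for integer $\beta$}\label{3}

In this section $\beta=2\tth\ge4$ is an integer. A \emph{Gaussian vector} has
independent centered normal coordinates of variance $\frac12$. By $\Gam(s)$ we
mean the gamma law with shape $s$ and unit scale; $\Gam(0)$ is the point mass at
$0$.

\begin{definition}\label{model}
Take the following independent random variables:
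\begin{itemize}
\item standard normal variables $d_1,\dots,d_4$;
\item $\Gam(\tth)$ variables $r_{12},r_{13},r_{23},r_{14},r_{24}$;
\item uniform unit vectors $\omega_0,\omega_3,\omega_4$ in $\R^\beta$;
\item a Gaussian vector $g\in\Q$ and a $\Gam(\tth-2)$ variable $\sigma$.
\end{itemize}
Without looking at $(g,\sigma)$, identify $\Q$ isometrically with a subspace of
$\R^\beta$ containing $\omega_0,\omega_3,\omega_4$, and choose quaternions with
$$
H_{12}=\sqrt{r_{12}}\,\omega_0,\qquad |H_{1k}|^2=r_{1k},\qquad
H_{1k}H_{k2}=\sqrt{r_{1k}r_{2k}}\,\omega_k\quad(k=3,4).
$$
Complete them to a Hermitian matrix $H$ by $H_{ii}=d_i$ and $H_{34}=g$. The
random vector $\xi$ is obtained from $\xi(H)$ by adding $\sigma$ to the
coordinate $r_{34}$.
\end{definition}

The law of $\xi$ does not depend on the choices. Indeed, two triples in $\Q$
with the same Gram matrix are related by an element of $SO(4)$, that is, by a
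map $v\mapsto\bar u_1vu_2$ with unit quaternions $u_1,u_2$. Hence any two
choices of the five off-diagonal entries are conjugate by a diagonal unitary
matrix, and such a conjugation preserves the law of $g$.

\begin{lemma}[\rm Permutations]\label{perm}
The law of $\xi$ is invariant under all permutations of $\{1,2,3,4\}$. Moreover,
$\xi$ almost surely satisfies the hypothesis of Lemma \ref{exch}.
\end{lemma}

\begin{proof}
The transposition $(12)$ replaces the three quaternions $H_{12}$,
$H_{13}H_{32}$, $H_{14}H_{42}$ by their conjugates and permutes identically
distributed variables. So it preserves the law. It remains to treat the
permutations of $\{2,3,4\}$.

Make the choice in which $H_{12},H_{13},H_{14}$ are positive. Separate real and
imaginary parts:
$$
H_{23}=\alpha_1+\eta_1,\qquad H_{34}=\alpha_2+\eta_2,\qquad
H_{42}=\alpha_3+\eta_3,\qquad \eta_i\in\R^3.
$$
Let $\G$ be the Gram matrix of $\eta_1,\eta_2,\eta_3$ with $\sigma$ added to the
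entry $(2,2)$, and let $T=\det(\eta_1,\eta_2,\eta_3)$. The coordinates of $\xi$
are expressed through $d_i,r_{1k},\alpha_i,\G,T$ by the same formulas as for a
quaternion matrix. The variable $T$ occurs only in
$$
t_{234}=\alpha_1\alpha_2\alpha_3-\alpha_1\G_{23}-\alpha_2\G_{13}-\alpha_3\G_{12}-T.
$$

The vectors $\sqrt{r_{2k}}\,\omega_k$ are Gaussian in $\R^\beta$. Hence the
$\alpha_i$ are independent Gaussian scalars. Independently of them,
$\eta_1,\eta_3$ have the Gram matrix of two independent Gaussian vectors in
$\R^{\beta-1}$.

Let $\zeta$ be the component of $\eta_2$ along the unit normal to the plane of
$\eta_1,\eta_3$, suitably oriented. Then $\zeta^2+\sigma$ has the law
$\Gam(\tth-\frac32)$. So $\G$ is distributed as the Gram matrix of three
independent Gaussian vectors in $\R^{\beta-1}$. Also
$$
T=\tau\sqrt{\det\G},\qquad \tau=\zeta/\sqrt{\zeta^2+\sigma}.
$$
The variable $\tau$ is symmetric and independent of $\zeta^2+\sigma$. Therefore
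it is independent of $(d_i,r_{1k},\alpha_i,\G)$.

A permutation of $\{2,3,4\}$ permutes the $d_k$, the $r_{1k}$, the $\alpha_i$ and
the indices of $\G$, and changes $T$ at most by a sign. It therefore preserves
the law just described.

Finally, $|\tau|\le1$. The values $\tau=\pm1$ are attained by quaternion
matrices: take vectors in $\R^3$ with Gram matrix $\G$, or their negatives.
\end{proof}

\begin{lemma}[\rm Rotations]\label{rot}
There is a random spin tuple $(S,J_3,J_4,K)\in\J(\R^\beta)^4$ for $\xi$ with the
following law. The variables $d_3,d_4,S,J_3,J_4$ are independent. The vector
$\vec S$ is Gaussian and independent of $\tr S$. Each $\vec J_k$ has a uniform
direction, independent of $\tr J_k\sim\Gam(2\tth)$. Given these variables, $K$
has density proportional to $\exp(\det K/\kappa)$ on the $\beta$-dimensional
space $\{[J_3,\cdot\,]=[J_4,\cdot\,]=0\}$, and $r_{34}=-\det K/\kappa$.

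In particular, the joint law of the tuple and $d_3,d_4,r_{34}$ is invariant
under $O(\beta+1)$.
\end{lemma}

\begin{proof}
Take $S,J_3,J_4$ from $H$, and view them in $\J(\R^\beta)$. The statement about
$S$ is clear. The ratio $(r_{1k}-r_{2k})/(r_{1k}+r_{2k})$ is independent of
$\tr J_k$ and has density proportional to $(1-s^2)^{\tth-1}$. This is the law of
a coordinate on the unit sphere $\mathbb S^\beta\subset\R^{\beta+1}$, so the
direction of $\vec J_k$ is uniform.

Let $K_H$ be the element $K$ attached to $H$. By \eqref{rel}, the map
$g\mapsto K_H$ is a linear bijection from $\Q$ onto
$\{[J_3,\cdot\,]=[J_4,\cdot\,]=0\}\cap\J(\Q)$, with $\det K_H=-\kappa|g|^2$. Put
$K=K_H+(0,0,v)$, where $v\in\Q^\perp\subset\R^\beta$ has uniform direction and
$|v|^2=\kappa\sigma$. Then $K$ has the stated conditional law.

Adding $v$ changes only the last entry of \eqref{table}, by $\kappa\sigma$. This
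is exactly the effect of adding $\sigma$ to $r_{34}$.
\end{proof}

\section{The Laplace--Beltrami computation}\label{4}

\subsection{The two spectra}\label{4-1}
We keep the model of Section \ref{3}. Define $h_1,\dots,h_N$, up to order, by
$F(x,\dots,x)=\prod(x+h_i)$. Write $\iota=\sqrt{-1}$ for the complex unit, which
commutes with quaternions. The two parts of Theorem \ref{main} correspond to two
choices:
$$
\begin{array}{lllll}
\text{(I)}&\ell(u)=u,&m(u)=1/u,&\varpi=1,&b_i=h_i;\\[4pt]
\text{(II)}&\ell(u)=1+u,&m(u)=\iota\dfrac{1-u}{1+u},&\varpi=\prod(h_i+\iota),&
b_i=\dfrac{h_i-\iota}{h_i+\iota}.
\end{array}
$$
Almost surely $\varpi\ne0$, since it is a nonzero polynomial in $d_1,\dots,d_N$.
Put
$$
p(u_1,\dots,u_N)=\varpi^{-1}\prod_k\ell(u_k)\cdot F(m(u_1),\dots,m(u_N)).
$$
This polynomial is affine in each variable, and $p(z,\dots,z)=\prod(1+zb_i)$.
For $a\in\C^N$ define $c$, up to order, by
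\begin{equation}\label{chi}
\chi(z):=p(za_1,\dots,za_N)=\prod_i(1+zc_i)=1+\sum_{k=1}^Ne_kz^k.
\end{equation}
Each $e_k$ is a linear combination of the squarefree monomials
$a_I=\prod_{i\in I}a_i$ with $|I|=k$.

\begin{proposition}\label{key}
Let $\beta\ge4$ be an integer. For every $\la$, every $a\in\C^N$ and every
symmetric polynomial $w$ in $h_1,\dots,h_N$,
\begin{equation}\label{weak}
\E\Bigl[w\,\varpi^{|\la|}\bigl(\PP_\la(c)-\PP_\la(a)\PP_\la(b)\bigr)\Bigr]=0.
\end{equation}
\end{proposition}

The factor $\varpi^{|\la|}$ makes the integrand a polynomial in $\xi$. The rest
of the section is devoted to the proof.

\subsection{Radial and angular parts}\label{4-2}
Let
$$
D=\sum_ia_i^2\pd_i^2+2\tth\sum_{i<j}\frac{a_i^2\pd_i-a_j^2\pd_j}{a_i-a_j}.
$$
We use the following characterization \cite[Ch.~VI]{Ma}, \cite{St}. The
polynomial $\PP_\la$ is an eigenfunction of $D$. Up to a scalar, it is the only
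eigenfunction with that eigenvalue in the span of the monomial symmetric
polynomials $m_\mu$ with $\mu\le\la$ in dominance order. Its coefficients are
rational in $\tth$ and regular for $\tth>0$.

Regard a symmetric polynomial $f(c)$ as a polynomial in $e_1,\dots,e_N$, with
partial derivatives $f_k$ and $f_{kl}$. Let $s_{ij}$ exchange $a_i$ and $a_j$.
Put $x_k=m(za_k)$ and $L(z)=\varpi^{-1}\prod_k\ell(za_k)$, so that
$\chi(z)=L(z)F(x)$. Define $x'$ in the same way from $z'$, and set
\begin{gather*}
C_{ij}(z,z')=\sum_{k,l}C_{ij}^{kl}z^kz'^l
=L(z)L(z')(x_i-x_j)(x'_i-x'_j)G_{ij}(x,x'),\\
\Omega_{ij}f=\tth\sum_kf_k\,(s_{ij}-1)e_k+\sum_{k,l}f_{kl}\,C_{ij}^{kl}.
\end{gather*}
Note that $C_{ij}$ is a polynomial divisible by $zz'$, since
$\ell(za_i)\ell(za_j)(x_i-x_j)$ is a constant multiple of $z(a_i-a_j)$.

\begin{lemma}\label{split}
For distinct $a_1,\dots,a_N$, almost surely,
$$
D_a\{f(c)\}+\sum_{i<j}\frac{2a_ia_j}{(a_i-a_j)^2}\,\Omega_{ij}f=(Df)(c).
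$$
\end{lemma}

\begin{proof}
We apply the chain rule and compare the coefficients of $f_k$ and of $f_{kl}$.

\emph{First derivatives.} The operator
$$
\frac{a_i^2\pd_i-a_j^2\pd_j}{a_i-a_j}+\frac{a_ia_j}{(a_i-a_j)^2}(s_{ij}-1)
$$
fixes $a_I$ if $I$ meets $\{i,j\}$, and annihilates it otherwise. Hence the
coefficient of $f_k$ on the left is $\tth k(2N-k-1)e_k$. The same computation,
applied to the elementary symmetric polynomials, gives this coefficient on the
right.

\emph{Second derivatives.} Put $\chi_i=a_i\pd\chi/\pd a_i$. We must show that
\begin{multline}\label{second}
\sum_i\chi_i(z)\chi_i(z')+\sum_{i<j}\frac{2a_ia_j}{(a_i-a_j)^2}C_{ij}(z,z')\\
=\chi(z)\chi(z')\sum_i\frac{zz'c_i^2}{(1+zc_i)(1+z'c_i)}.
\end{multline}
Since $m$ preserves cross-ratios,
$$
\frac{a_ia_j}{(a_i-a_j)^2}(x_i-x_j)(x'_i-x'_j)=\frac{zz'}{(z-z')^2}\Delta_i\Delta_j.
$$
We may apply \eqref{master}, by Lemma \ref{perm}. As $p$ is affine in each
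variable, the second sum in \eqref{second} becomes
$$
\frac{zz'}{(z-z')^2}\sum_i\Bigl[\Bigl(\chi(z)+\frac{z'-z}{z}\chi_i(z)\Bigr)
\Bigl(\chi(z')+\frac{z-z'}{z'}\chi_i(z')\Bigr)-\chi(z)\chi(z')\Bigr].
$$
Now $\sum_i\chi_i(z)=z\dot\chi(z)$, where the dot denotes the derivative. So the
left side of \eqref{second} equals
$$
\frac{zz'}{z'-z}\bigl(\dot\chi(z)\chi(z')-\chi(z)\dot\chi(z')\bigr).
$$
Substituting $\dot\chi/\chi=\sum c_i/(1+zc_i)$ gives the right side.
\end{proof}

\begin{lemma}\label{stein}
For $f=\PP_\la$ and all $i<j$, we have $\E[w\,\varpi^{|\la|}\,\Omega_{ij}f]=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{perm}, it is enough to treat $(i,j)=(1,2)$. By Lemma \ref{rot}, we
may apply an independent uniform rotation to the spin tuple. This amounts to
replacing $n_0$ by an independent uniform vector $n\in\mathbb S^\beta$, both in
\eqref{axis} and in the formula
$$
G_{12}(x,x')=\langle\vec\Phi(x),\vec\Phi(x')\rangle
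-\langle n_0,\vec\Phi(x)\rangle\langle n_0,\vec\Phi(x')\rangle.
$$
By \eqref{axis}, the $h_i$, and hence $w$ and $\varpi$, do not depend on $n$.
Furthermore,
\begin{equation}\label{vk}
e_k=e_k^0+\langle n,v_k\rangle,\qquad
\sum_kv_kz^k=-L(z)(x_1-x_2)\vec\Phi(x),
\end{equation}
where $e_k^0$ is symmetric in $a_1,a_2$ and does not depend on $n$. Inner
products are extended bilinearly to complex vectors. We obtain
$$
\Omega_{12}f=-\beta\sum_kf_k\langle n,v_k\rangle
+\sum_{k,l}f_{kl}\bigl(\langle v_k,v_l\rangle-\langle n,v_k\rangle\langle n,v_l\rangle\bigr).
$$
This is the spherical Laplacian of $f$ as a function of $n$. Its integral over
$\mathbb S^\beta$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $W(a)=\E[w\,\varpi^{|\la|}\PP_\la(c)]$. This is a polynomial in $a$, and it
is symmetric by Lemma \ref{perm}.

The polynomial $\PP_\la(c)$ is a combination of products $\prod_je_{\mu'_j}$
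with $\mu\le\la$. Such a product involves only monomials in $a$ whose sorted
exponent is $\le\mu$. So $W$ lies in the span of the $m_\mu$ with $\mu\le\la$.

By Lemmas \ref{split} and \ref{stein}, $W$ satisfies the same eigenvalue
equation for $D$ as $\PP_\la$. Hence $W(a)=W(1,\dots,1)\PP_\la(a)$. For
$a=(1,\dots,1)$ we have $c=b$, and \eqref{weak} follows.
\end{proof}

\section{Construction of the measures}\label{5}

\subsection{A matrix model for real $\beta$}\label{5-1}
Let $\tth\ge1$ be real. In case (I) fix $a\in(0,\infty)^4$, and in case (II) fix
$a$ in the torus.

Write $\gamma_s$ for a symmetric random variable whose square has the law
$\Gam(s)$. Its odd moments vanish, and $\E\gamma_s^{2j}=(s)_j$. Primes indicate
independent copies. With independent standard normal $d_i$, define
\begin{equation}\label{H0}
H^0=\begin{pmatrix}
d_1&g'&\gamma_{2\tth}&\gamma_\tth\\
\bar g'&d_2&0&\gamma'_\tth\\
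\gamma_{2\tth}&0&d_3&g\\
\gamma_\tth&\gamma'_\tth&\bar g&d_4
\end{pmatrix},\qquad
\begin{aligned}
g&=\gamma_{1/2}+\mathbf i\,\gamma_{\tth-1/2},\\
g'&=\gamma'_{1/2}+\mathbf i\,\gamma''_{1/2}+\mathbf j\,\gamma_{\tth-1}.
\end{aligned}
\end{equation}
All the $\gamma$ variables are independent. Let $F^0$ and $\Phi$ be attached to
$H^0$ as in Subsection \ref{2-2}. For a unit vector $n$, put
\begin{equation}\label{Fn}
F(x;n)=F^0(x)-(x_1-x_2)\langle n,\vec\Phi(x)\rangle.
\end{equation}

\begin{lemma}\label{reduce}
Let $\beta\ge4$ be an integer, and let $n$ be uniform on $\mathbb S^\beta$ and
independent of $H^0$. Then $F(\,\cdot\,;n)$ has the same law as the polynomial
$F$ of Section \ref{3}.
\end{lemma}

\begin{proof}
Start from the spin tuple of Lemma \ref{rot}, and regard $\Q$ as a fixed
subspace of $\R^\beta$. Rotate so that $\vec J_3$ points along $n_0$. Then rotate
$\R^\beta$ so that $J_{4\circ}$ is real. Now $J_3$ and $J_4$ come from the real
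block $Q$ of \eqref{H0}.

Conditionally on $Q$, the element $S$ keeps its law, and
$K=Q\bigl(\begin{smallmatrix}0&g\\ \bar g&0\end{smallmatrix}\bigr)Q^*$ for an
independent Gaussian vector $g\in\R^\beta$. Here the bar changes the sign of the
component orthogonal to $1$. Rotate $1^\perp$ to place $g$ in the span of
$1,\mathbf i$. Then rotate the complement of this span to place $S_\circ$ in the
span of $1,\mathbf i,\mathbf j$. The signs of the entries of $Q$ and of the new
basis vectors may be chosen at random.

The resulting tuple is that of $H^0$. By the invariance in Lemma \ref{rot}, the
original tuple has the law of a uniform rotation of it.
\end{proof}

For real $\tth$ there is no sphere $\mathbb S^\beta$, and we choose $n$ as
follows. Let $z$ range over the real line in case (I), and over the unit circle
in case (II). Outside finitely many values of $z$, the numbers $x_k=m(za_k)$ are
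real, so $\vec\Phi(x)$ lies in $\R\oplus\Q=\R^5$.

The vector $\ell(za_3)\ell(za_4)\vec\Phi(x)$ is a polynomial in $z$ of degree at
most two. Hence the real vectors $\vec\Phi(x)$ span a space of dimension at most
three. Choose, measurably in $H^0$, a three-dimensional space $V\subset\R^5$
containing them. Choose also an orthonormal basis
$\epsilon_1,\epsilon_2,\epsilon_3$ of $V$ and a unit vector $\epsilon_4\perp V$.
With new independent variables, let $n$ be the unit vector in the direction of
$$
\gamma_{1/2}\,\epsilon_1+\gamma'_{1/2}\,\epsilon_2+\gamma''_{1/2}\,\epsilon_3
+\gamma_{\tth-1}\,\epsilon_4.
$$
Given $H^0$, the odd moments of $\langle n,v\rangle$ vanish for
$v\in V\otimes\C$, and
\begin{equation}\label{mom}
\E\langle n,v\rangle^{2j}=\frac{(1/2)_j}{(\tth+1/2)_j}\,\langle v,v\rangle^j.
\end{equation}
For integer $\beta$, these are the moments of a uniform vector on
$\mathbb S^\beta$.

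Define $h$, $\varpi$, $b$ and $c$ from $F(\,\cdot\,;n)$ as in Subsection
\ref{4-1}.

\begin{proposition}\label{real}
Identity \eqref{weak} holds in this model for all real $\tth\ge1$. Moreover,
there is a quaternion Hermitian matrix $H$, unitarily conjugate to $H^0$, such
that $F(x;n)=\det(\diag x+H)$.
\end{proposition}

\begin{proof}
The vectors $v_k$ of \eqref{vk} lie in $V\otimes\C$. The integrand in
\eqref{weak} is a polynomial in the entries of $H^0$ and in the linear forms
$\langle n,\varpi v_k\rangle$. Its coefficients are rational in $\tth$ and
regular for $\tth>0$.

Average over $n$ using the polarization of \eqref{mom}, and then over the entries
of $H^0$. The result is a rational function of $\tth$, regular for $\tth>0$. By
Lemma \ref{reduce} and Proposition \ref{key}, it vanishes whenever $2\tth\ge4$ is
an integer. So it vanishes identically.

For the second claim, note that $Sp(2)$ acts on $\J(\Q)$ by conjugation, through
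rotations of $\R^5$. By the spectral theorem, this action is transitive on unit
vectors. Conjugating $H^0$ by $\diag(U,1,1)$, with $U\in Sp(2)$, applies the
corresponding rotation to its spin tuple. Choose $U$ whose rotation takes $n$ to
$n_0$, and compare \eqref{axis} with \eqref{Fn}.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $N=4$}\label{5-2}
By Proposition \ref{real}, $h$ is the spectrum of $H$ and of $H^0$. In case (I),
$c$ is the spectrum of $A^{1/2}HA^{1/2}$, where $A=\diag a$.

In case (II), let $\tilde H$ be the complex $8\times8$ matrix of $H$, and let
$\tilde A$ be the diagonal matrix with each $a_i$ repeated twice. Then
$$
\chi(z)^2=\det\bigl(1+z\tilde A(\tilde H-\iota)(\tilde H+\iota)^{-1}\bigr).
$$
The matrix multiplying $z$ is unitary, so $c$ lies in the torus.

The variable $\sum h_i^2=\tr(H^0)^2$ has a finite exponential moment. Hence
symmetric polynomials are dense in the $L^2$ space of the law of the unordered
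spectrum $h$. Since $\varpi\ne0$, identity \eqref{weak} gives
$$
\E[\PP_\la(c)\mid h]=\PP_\la(a)\PP_\la(b)\qquad\text{for all $\la$, almost surely.}
$$
So for almost every $h$, the conditional law of $c$ satisfies \eqref{prod}.

The support of the law of $H^0$ contains all real diagonal matrices. Therefore
the values of $b$ obtained in this way are dense, up to order, in $\R^4$ in case
(I) and in the torus in case (II). Approximate a given $b$ by such values. In
case (I) we may take them positive, and then
\begin{equation}\label{supp}
\min a\cdot\min b\le c_i\le\max a\cdot\max b.
\end{equation}
In both cases the conditional laws live on a common compact set. Any weak limit
point satisfies \eqref{prod}. The statement about the support also passes to the
limit. \qed

\subsection{Proof of Theorem \ref{main} for $N=3$}\label{5-3}
Delete the index $4$ in Definition \ref{model}. What remains is an actual
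$3\times3$ Hermitian matrix, whose cycle coordinates have a symmetric law by
Lemma \ref{perm}. Put $F(x)=\det(\diag x+H)$ and $\Phi=y_3S-J_3$. Then
$$
F(x)=y_3\det(X+S)-[X+S,J_3].
$$
So \eqref{axis} and \eqref{inv} hold, with a rotation-invariant $F^0$ that is
symmetric in $x_1,x_2$. Identity \eqref{master} follows from the resolvent
identity as before, and the law of $(S,J_3)$ is rotation invariant by Lemma
\ref{rot}. Section \ref{4} uses nothing else, so Proposition \ref{key} holds for
$N=3$.

In Subsection \ref{5-1}, replace \eqref{H0} by
$$
H^0=\begin{pmatrix}d_1&\gamma_\tth&\gamma_{2\tth}\\ \gamma_\tth&d_2&0\\
\gamma_{2\tth}&0&d_3\end{pmatrix}.
$$
The vectors $\vec\Phi(x)$ now lie in a plane $V$. Take an orthonormal basis
$\epsilon_1,\epsilon_2$ of $V$ and a unit vector $\epsilon_3\perp V$. Let $n$
point in the direction of
$\gamma_{1/2}\epsilon_1+\gamma'_{1/2}\epsilon_2+\gamma_{\tth-1/2}\epsilon_3$.
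This makes sense for $\tth\ge\frac12$, and \eqref{mom} still holds. The rest of
the argument is unchanged. \qed

\subsection{Proof of Theorem \ref{add}}\label{5-4}
Put $\rho_i=\tth(\frac{N+1}2-i)$. We use three published facts.
\begin{enumerate}
\item The function $\varphi_s(a)$ is entire in $s$, and
$\varphi_{\la+\rho}(a)=\PP_\la(e^{a_1},\dots,e^{a_N})$; see \cite{HS}.
\item For real $a$, one has
$|\varphi_s(a)|\le\sqrt{N!}\,\max_\pi\exp\re\langle\pi s,a\rangle$, where $\pi$
ranges over permutations; see \cite{Op}.
\item As $\varepsilon\to0$, $\varphi_{s/\varepsilon}(\varepsilon a)\to\mathcal B_s(a)$
locally uniformly; see \cite{dJ}.
\end{enumerate}

Let $\nu^\times_{a,b}$ be the image of $\nu_{e^a,e^b}$ under the coordinatewise
logarithm. Consider the difference of the two sides of the first formula in
Theorem \ref{add}. Regard it as a function of $k\in\C^N$ through
$$
s_i=\rho_i+k_i+k_{i+1}+\dots+k_N.
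$$
It is entire, and by (2) it is bounded by $C\exp(C\sum|\re k_i|)$. By (1) and
Theorem \ref{main}, it vanishes for $k\in\mathbb Z_{\ge0}^N$. Carlson's theorem,
applied to one variable at a time, shows that it is identically zero.

Now dilate $\nu^\times_{\varepsilon a,\varepsilon b}$ by the factor
$\varepsilon^{-1}$. By \eqref{supp}, these measures live on the cube
$[\min a+\min b,\max a+\max b]^N$. By (3), any weak limit point as
$\varepsilon\to0$ may be taken as $\nu^+_{a,b}$. \qed

\begin{remark}
Regarded as measures on unordered spectra, the $\nu_{a,b}$ are uniquely
determined by \eqref{prod}. Indeed, they have compact support, and the Jack
polynomials span the symmetric polynomials. On the torus one also uses
$\prod c_i=\prod a_ib_i$ to reach Laurent polynomials. It follows that
$\nu_{a,b}$ is weakly continuous in $(a,b)$ and defines a commutative and
associative convolution of probability measures. In the range \eqref{range},
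random walks on spectra are therefore defined, just as for $\beta=1,2,4$.
\end{remark}

\begin{remark}
Section \ref{4} works for every $N$, given a model with the properties in Lemmas
\ref{exch}, \ref{perm} and \ref{rot}. The restriction $N\le4$ enters through the
construction of the model. When two of four indices are singled out, the
complementary block is again $2\times2$, and we never have to multiply two
generic entries of it. We do not know whether such a model exists for $N=5$.
\end{remark}

\begin{thebibliography}{CGL}

\bibitem[As]{As} H. Aslaksen, Quaternionic determinants. Math. Intelligencer
{\bf18} (1996), no.~3, 57--65.

\bibitem[BZ]{BZ} D. Bakry and O. Zribi, Hypergroup properties for the deltoid
model. Preprint, 2015.

\bibitem[CGL]{CGL} E. A. Carlen, J. S. Geronimo, and M. Loss, On the Markov
sequence problem for Jacobi polynomials. Adv. Math. {\bf226} (2011), 3426--3466.

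\bibitem[dJ]{dJ} M. de Jeu, Paley--Wiener theorems for the Dunkl transform.
Trans. Amer. Math. Soc. {\bf358} (2006), 4225--4250.

\bibitem[DE]{DE} I. Dumitriu and A. Edelman, Matrix models for beta ensembles.
J. Math. Phys. {\bf43} (2002), 5830--5847.

\bibitem[Du]{Du} C. F. Dunkl, Intertwining operators associated to the group
$S_3$. Trans. Amer. Math. Soc. {\bf347} (1995), 3347--3374.

\bibitem[DZ]{DZ} C. Dunkl and K. \.Zyczkowski, Volume of the set of
unistochastic matrices of order 3 and the mean Jarlskog invariant. J. Math.
Phys. {\bf50} (2009), 123521.

\bibitem[Ed]{Ed} A. Edelman, The random matrix technique of ghosts and shadows.
Markov Process. Related Fields {\bf16} (2010), 783--790.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, Analysis on symmetric cones. Oxford
University Press, 1994.

\bibitem[GM]{GM} V. Gorin and A. W. Marcus, Crystallization of random matrix
orbits. Int. Math. Res. Not. (2020), no.~3, 883--913.

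\bibitem[HS]{HS} G. Heckman and H. Schlichtkrull, Harmonic analysis and special
functions on symmetric spaces. Academic Press, 1994.

\bibitem[Ma]{Ma} I. G. Macdonald, Symmetric functions and Hall polynomials, 2nd
edition. Oxford University Press, 1995.

\bibitem[Mi]{Mi} R. Mickler, Hidden structure of Jack Littlewood--Richardson
coefficients. arXiv:2605.10608.

\bibitem[Ol]{Ol} G. Olshanski, Anisotropic Young diagrams and
infinite-dimensional diffusion processes with the Jack parameter.
arXiv:0902.3395.

\bibitem[Op]{Op} E. M. Opdam, Harmonic analysis for certain representations of
graded Hecke algebras. Acta Math. {\bf175} (1995), 75--121.

\bibitem[R1]{R1} M. R\"osler, A positive radial product formula for the Dunkl
kernel. Trans. Amer. Math. Soc. {\bf355} (2003), 2413--2438.

\bibitem[R2]{R2} M. R\"osler, Positive convolution structure for a class of
Heckman--Opdam hypergeometric functions of type $BC$. J. Funct. Anal. {\bf258}
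(2010), 2779--2800.

\bibitem[St]{St} R. P. Stanley, Some combinatorial properties of Jack symmetric
functions. Adv. Math. {\bf77} (1989), 76--115.

\end{thebibliography}
\end{document}
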